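\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\MTF}{\mathcal{M}_3}
\newcommand{\MIS}{\mathrm{MIS}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\df}{\mathrm{def}}

\title{An elementary proof of the typical structure of\\ maximal triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Liu, Pet\v{r}\'{i}\v{c}kov\'{a} and Sharifzadeh proved that, apart from an exponentially small proportion, the maximal triangle-free graphs on $n$ vertices split into an induced perfect matching and an independent set. Their argument rests on hypergraph containers, the triangle removal lemma and the Erd\H{o}s--Simonovits stability theorem.

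We give a short, self-contained proof that needs none of these results. The approximate structure comes from counting across a maximum cut of a greedily built container. The exact structure comes from one estimate on induced matchings in Cartesian products.
\end{abstract}

\section{Introduction}

Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} showed that a typical triangle-free graph is bipartite. The picture changes if we restrict attention to \emph{maximal} triangle-free graphs, those in which every non-adjacent pair of vertices has a common neighbor, since a bipartite graph with this property must be complete bipartite. Let $\MTF(n)$ be the family of maximal triangle-free graphs on $[n]=\{1,\dots,n\}$. Erd\H{o}s asked how large this family is (see~\cite{Sim}). A folklore construction gives $|\MTF(n)|\ge 2^{n^2/8-o(n^2)}$.

\medskip

\noindent\textbf{Lower bound construction.}
Split $[n]$ into a set $X$ of even size close to $n/2$ and its complement $Y$. Put a perfect matching $M$ on $X$, leave $Y$ independent, and join each vertex of $Y$ to exactly one end of each edge of $M$. All $2^{|X||Y|/2}$ graphs obtained in this way are triangle-free, and most of them are maximal (see Lemma~\ref{lem-lower}).

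\medskip

Balogh and Pet\v{r}\'{i}\v{c}kov\'{a}~\cite{BP} proved that the constant $1/8$ is correct. Balogh, Liu, Pet\v{r}\'{i}\v{c}kov\'{a} and Sharifzadeh~\cite{BLPS} then showed that the construction accounts for almost all of $\MTF(n)$, with an exponentially small proportion of exceptions. We reprove their theorem in this strong form. Let $\cG(n)$ consist of those $G\in\MTF(n)$ for which $[n]$ has a partition $X\cup Y$ with $G[X]$ a perfect matching and $Y$ independent.

\begin{theorem}\label{thm-main}
If $n$ is sufficiently large, then
\[
|\MTF(n)\setminus\cG(n)|\le 2^{-n/5000}\,|\MTF(n)|.
\]
In particular, almost every maximal triangle-free graph on $[n]$ belongs to $\cG(n)$.
\end{theorem}

The proof in~\cite{BLPS} covers the triangle-free graphs by containers with few triangles~\cite{BMS,ST}. It makes each container triangle-free with the removal lemma~\cite{RS}, and makes the large ones bipartite with the stability theorem~\cite{ES}. The remaining exceptions are sorted by their numbers of disjoint paths, matching edges and isolated vertices, and by the parity of $|X|$. Each class is then compared with the graphs of the construction that have a prescribed maximum cut.

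Our proof is simpler in both halves. In the first half, we observe that a container need not be made triangle-free. Across \emph{any} cut of a container, an edge costs only half a bit to specify, while an edge inside a part costs at most one bit. A container with $m$ edges has a cut with roughly $4m^2/n^2$ edges or more, so the total cost is at most about
\[
m-\frac{2m^2}{n^2}=\frac{n^2}{8}-\frac{2}{n^2}\Bigl(m-\frac{n^2}{4}\Bigr)^2 .
\]
This identity does the work of both the removal lemma and the stability theorem. The containers themselves come from a short greedy argument. In the second half, a single parameter measures the distance from the desired structure, and all the remaining exceptions are bounded by one geometric series. Apart from standard estimates for binomial coefficients, everything we use is proved below.

\medskip

\noindent\textbf{Related work.}
Several ingredients are not ours. Bounding the number of maximal triangle-free graphs in a container through the Hujter--Tuza theorem~\cite{HT} is the idea of~\cite{BP}. From~\cite{BLPS} we take the description of the edges across a cut by a Cartesian product (Lemma~\ref{lem-link}), the use of $4$-cycles in that product, the use of a maximum cut to control degrees, and the check that the construction is usually maximal. The plan of charging each misplaced vertex a factor exponential in $n$ is also theirs. The bound $4m^2/n^2$ for cuts of triangle-free graphs is due to Erd\H{o}s, Faudree, Pach and Spencer~\cite{EFPS}. Lemma~\ref{lem-mis} is a form of the stability theorem of Kahn and Park~\cite{KP}; Palmer and Patk\'os~\cite{PP} proved it with $1.40759\ldots$ in place of $7/5$. Like them, we use the branching argument of Wood~\cite{Wood}. Ordering the branches lets us avoid most of their case analysis.

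\medskip

\noindent\textbf{Organization.}
Section~\ref{s-tools} contains three counting lemmas. In Section~\ref{s-asymp} we combine them to find an approximate bipartition, and in Section~\ref{s-proof} we pass to the exact structure.

\medskip

\noindent\textbf{Notation.}
Logarithms are to base $2$, and $H$ is the binary entropy function. For $0<\alpha\le 1/2$, at most $2^{H(\alpha)n}$ subsets of $[n]$ have size at most $\alpha n$. We write $N(v)$ and $d(v)$ for the neighborhood and degree of $v$, and $N[v]=N(v)\cup\{v\}$. A graph $L$ has $|L|$ vertices and $\MIS(L)$ maximal independent sets. An \emph{induced matching} is an induced subgraph, possibly with no vertices, in which all degrees equal $1$. The largest number of edges in an induced matching of $L$ is $\im(L)$, and the \emph{defect} of $L$ is $\df(L)=|L|-2\,\im(L)$.

Given a partition $X\cup Y$, an edge is a \emph{cross edge} if it meets both parts, and the \emph{inner neighbors} of a vertex are its neighbors in its own part. We identify cross edges with elements of $X\times Y$. For graphs $S$ on $X$ and $T$ on $Y$, the Cartesian product $S\square T$ has vertex set $X\times Y$. It has a \emph{horizontal} edge $(x,y)(x',y)$ whenever $xx'\in E(S)$, and a \emph{vertical} edge $(x,y)(x,y')$ whenever $yy'\in E(T)$.

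\section{Tools}\label{s-tools}

We begin with the containers. Statements of this type follow from the regularity lemma (see~\cite{EFR}) or from~\cite{BMS,ST}, but a direct proof is short. It classifies vertices by their neighbors in a bounded set, a familiar device that appears for instance in~\cite{Ish}.

\begin{lemma}\label{lem-cont}
Let $\ep>0$ and let $n$ be sufficiently large. There is a family $\cF$ of at most $2^{\ep n^2}$ graphs on $[n]$ such that
\begin{enumerate}
\item[(i)] every triangle-free graph on $[n]$ is a subgraph of a member of $\cF$;
\item[(ii)] in each $F\in\cF$, every neighborhood spans at most $\ep n^2$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<\eta<1/2$ with $3\eta\le\ep$ and $H(\eta)\le\ep/2$. Given a triangle-free graph $G$ on $[n]$, we construct a container $F$ for it. Below, $N(v)$ is the neighborhood in $G$.

For $R\subseteq[n]$, let $P$ be the set of ordered pairs $(u,w)\in[n]^2$ with $N(u)\cap N(w)\cap R=\emptyset$. Adding a vertex $v$ to $R$ deletes $P\cap N(v)^2$ from $P$, where $N(v)^2=N(v)\times N(v)$. Start from $R=\emptyset$, and keep adding vertices as long as some vertex deletes more than $\eta^3n^2$ pairs. We end with $|R|\le\eta^{-3}$ and
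\[
|P\cap N(v)^2|\le\eta^3n^2\qquad\text{for every }v\in[n].
\]

Partition $[n]$ into at most $2^{|R|}$ \emph{cells}, putting $u$ and $w$ in the same cell when $N(u)\cap R=N(w)\cap R$. Then $P$ is a union of products $U\times U'$ of cells. Let $D(v)$ be the union of the cells $U$ with $|N(v)\cap U|\ge\eta|U|$. If $U,U'\subseteq D(v)$ are cells, then $N(v)^2$ contains at least an $\eta^2$ fraction of $U\times U'$. Therefore
\[
|P\cap D(v)^2|\le\eta^{-2}|P\cap N(v)^2|\le\eta n^2 .
\]
The set $C(v)=D(v)\cup N(v)$ has at most $\eta n$ elements outside $D(v)$, so $|P\cap C(v)^2|\le3\eta n^2$.

Join distinct vertices $u,w$ in $F$ if $(u,w)\in P$, $u\in C(w)$ and $w\in C(u)$. The ends of an edge of $G$ have no common neighbor, so $G\subseteq F$. The neighborhood of $v$ in $F$ lies in $C(v)$, and hence spans at most $3\eta n^2\le\ep n^2$ edges of $F$.

It remains to count the possible graphs $F$. The sets $N(r)$, $r\in R$, can be chosen in $2^{O(n)}$ ways, and they determine $P$ and the cells. For each $v$ there are then $O(1)$ choices for $D(v)$ and at most $2^{H(\eta)n}$ choices for $C(v)\setminus D(v)$. The total is at most $2^{H(\eta)n^2+O(n)}\le2^{\ep n^2}$.
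\end{proof}

The next lemma contains the Hujter--Tuza bound $\MIS(L)\le2^{|L|/2}$, and improves on it when the defect is positive.

\begin{lemma}\label{lem-mis}
Every triangle-free graph $L$ satisfies
\[
\MIS(L)\le2^{\im(L)}(7/5)^{\df(L)}\le2^{|L|/2-\df(L)/70}.
\]
\end{lemma}

\begin{proof}
Call the middle expression $\phi(L)$, and note that
\[
\phi(L)=(50/49)^{\im(L)}(7/5)^{|L|}=2^{|L|/2}(49/50)^{\df(L)/2}.
\]
The second inequality of the lemma follows, as $(49/50)^{35}\le e^{-0.7}<1/2$. We prove the first by induction on $|L|$; it is trivial for $|L|=0$. If some component of $L$ is a single edge, then deleting it halves both $\MIS(L)$ and $\phi(L)$. So assume there is no such component.

Put $\lambda=5/7$. Deleting vertices cannot increase $\im$, so by induction $\MIS(L-U)\le\lambda^{|U|}\phi(L)$ for every non-empty $U\subseteq V(L)$. Let $v$ be a vertex of minimum degree $d$, with neighbors $u_1,\dots,u_d$, and let $I$ be a maximal independent set. If $v\in I$, then $I\setminus\{v\}$ is a maximal independent set of $L-N[v]$. Otherwise there is a least $i$ with $u_i\in I$, and $I\setminus\{u_i\}$ is a maximal independent set of $L-(N[u_i]\cup\{u_1,\dots,u_{i-1}\})$. Since $L$ is triangle-free, exactly $d(u_i)+i$ vertices have been deleted here. Hence
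\[
\frac{\MIS(L)}{\phi(L)}\le\lambda^{d+1}+\sum_{i=1}^d\lambda^{d(u_i)+i}.
\]
For $d=0$ the right side is $\lambda<1$. For $d=1$ we have $d(u_1)\ge2$, so it is at most $\lambda^2+\lambda^3=300/343<1$. For $d\ge2$ it is at most $g(d)=\lambda^{d+1}(2+(d-1)\lambda)$. This is less than $1$ too, because $g(2)=2375/2401$ and $g(d+1)/g(d)\le\lambda(1+\lambda/2)=95/98$.
\end{proof}

Our last tool makes precise the claim that a cross edge costs half a bit.

\begin{lemma}\label{lem-link}
Let $X\cup Y$ be a partition of $[n]$, let $S$ and $T$ be graphs on $X$ and $Y$, and let $L$ be the subgraph of $S\square T$ induced by a set $A\subseteq X\times Y$. At most $2^{|A|/2-\df(L)/70}$ graphs $G\in\MTF(n)$ have $G[X]=S$, $G[Y]=T$ and all their cross edges in $A$.
\end{lemma}

\begin{proof}
We may assume that $S$ and $T$ are triangle-free, since otherwise there is no such $G$. Then $L$ is triangle-free, as a triangle in $S\square T$ has only horizontal or only vertical edges. Two cross edges form a triangle with an edge of $S\cup T$ exactly when they are adjacent in $S\square T$. So for $I\subseteq A$, the graph $S\cup T\cup I$ is triangle-free if and only if $I$ is independent in $L$. If this graph is maximal triangle-free, then $I$ is a maximal independent set of $L$. Now apply Lemma~\ref{lem-mis}.
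\end{proof}

\section{Asymptotic result}\label{s-asymp}

In this section we show that nearly every graph in $\MTF(n)$ is approximately bipartite, in the following sense.

\begin{defn}
A partition $X\cup Y$ of $[n]$ is \emph{$\beta$-good} for a graph $G$ if $|X|,|Y|\ge n/3$ and every vertex has at most $\beta n$ inner neighbors in $G$.
\end{defn}

\begin{lemma}\label{lem-asymp}
For each $0<\beta\le1/6$ there is $\ep>0$ such that, for sufficiently large $n$, at most $2^{(1/8-\ep)n^2}$ graphs in $\MTF(n)$ have no $\beta$-good partition.
\end{lemma}

\begin{proof}
Set $\delta=\beta^2/6$ and $\ep=\delta^2$, and take $\cF$ from Lemma~\ref{lem-cont}. Fix $F\in\cF$, and write its number of edges as $m=(1/4-t)n^2$. Let $X\cup Y$ be a maximum cut of $F$, and let $q$ be the number of its cross edges. In this proof, degrees and neighborhoods refer to $F$.

By Lemma~\ref{lem-cont}(ii), at least $\sum_{u\in N(v)}d(u)-2\ep n^2$ edges join $N(v)$ to its complement. Averaging over $v$ and using the Cauchy--Schwarz inequality, we get
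\begin{equation}\label{eq-cut}
q\ge\frac1n\sum_{u}d(u)^2-2\ep n^2\ge\frac{4m^2}{n^2}-2\ep n^2=\Bigl(\frac14-2t+4t^2-2\ep\Bigr)n^2 .
\end{equation}

\medskip

\noindent\textbf{Case 1:} $|t|\ge2\delta$. For a subgraph $G\in\MTF(n)$ of $F$, there are at most $2^{m-q}$ choices for the pair $G[X],G[Y]$. By Lemma~\ref{lem-link}, with $A$ the set of cross edges of $F$, each choice has at most $2^{q/2}$ completions. So $F$ contains at most $2^{m-q/2}$ graphs from $\MTF(n)$, and \eqref{eq-cut} gives
\begin{equation}\label{eq-cost}
m-\frac q2\le\Bigl(\frac18-2t^2+\ep\Bigr)n^2 .
\end{equation}
As $t^2\ge4\ep$, all the containers in this case together hold at most $2^{\ep n^2}\cdot2^{(1/8-7\ep)n^2}\le2^{(1/8-\ep)n^2}$ graphs from $\MTF(n)$.

\medskip

\noindent\textbf{Case 2:} $|t|<2\delta$. We show that $X\cup Y$ is $\beta$-good for $F$, and hence for every subgraph of $F$. By \eqref{eq-cut},
\[
\Bigl(\frac14-5\delta\Bigr)n^2\le q\le|X||Y|=\frac{n^2}{4}-\Bigl(|X|-\frac n2\Bigr)^2 .
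\]
Since $5\delta\le1/36$, both parts have size at least $n/3$. Moreover, at most $5\delta n^2$ pairs in $X\times Y$ are non-edges of $F$.

Suppose that $v$ has $d$ inner neighbors. As the cut is maximum, $v$ has at least $d$ neighbors in the other part, so at least $d^2$ pairs of $X\times Y$ lie inside $N(v)$. At most $5\delta n^2$ of these are non-edges, and by Lemma~\ref{lem-cont}(ii) at most $\ep n^2$ are edges. Thus $d^2\le6\delta n^2=(\beta n)^2$, as required.
\end{proof}

\begin{rmk}
Inequality \eqref{eq-cost} holds for every container, so it already gives the bound $|\MTF(n)|\le2^{n^2/8+o(n^2)}$ of~\cite{BP}.
\end{rmk}

\section{Proof of Theorem~\ref{thm-main}}\label{s-proof}

We need two more lemmas. The first says that a graph whose partition is far from the desired form gives rise to a product with large defect.

\begin{lemma}\label{lem-prod}
Let $X\cup Y$ be a partition of $[n]$ with $|X|,|Y|\ge n/3$, let $S$ and $T$ be graphs on $X$ and $Y$, and put $k=\df(S\square T)$. There is a set $Z\subseteq[n]$ with $|Z|\le57k/n$ such that one of $S-Z$ and $T-Z$ is a perfect matching (possibly with no vertices) and the other has no edges.
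\end{lemma}

\begin{proof}
If $k\ge|X||Y|/3\ge n^2/27$, take $Z=[n]$. Otherwise fix a largest induced matching of $S\square T$. Say its horizontal edges cover $a$ vertices and its vertical edges cover $b$ vertices, so that $a+b+k=|X||Y|$. By symmetry we may assume $a\ge b$, and then $a\ge|X||Y|/3$.

In some row $X\times\{y\}$, the horizontal edges of the matching cover at least $a/|Y|$ vertices. Let $X_0\times\{y\}$ be the set they cover. Then $S[X_0]$ is a perfect matching and $|X_0|\ge a/|Y|\ge|X|/3$. Let $Y_1$ be the vertex set of a maximal matching in $T$, so that $Y\setminus Y_1$ is independent. We claim that $Z=(X\setminus X_0)\cup Y_1$ is small enough.

The perfect matchings on $X_0$ and $Y_1$ split $X_0\times Y_1$ into vertex-disjoint $4$-cycles. An induced matching covers at most two vertices of any $4$-cycle, so
\[
k\ge\frac{|X_0||Y_1|}{2}\ge\frac{|X||Y_1|}{6}.
\]
Every vertical edge has an end in $X\times Y_1$, whence $b\le2|X||Y_1|\le12k$. Consequently $|X\setminus X_0|\le|X|-a/|Y|=(b+k)/|Y|\le13k/|Y|$, and
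\[
|Z|\le\frac{13k}{|Y|}+\frac{6k}{|X|}\le\frac{57k}{n}.\qedhere
\]
\end{proof}

The second lemma counts the graphs in the lower bound construction. Fix an even integer $h$ with $|h-n/2|\le1$. Let $p=1\cdot3\cdots(h-1)$ be the number of perfect matchings on $h$ points, and put
\[
W=2^{n^2/8+n}\,p .
\]

\begin{lemma}\label{lem-lower}
For sufficiently large $n$, we have $|\MTF(n)|\ge W/n^3$.
\end{lemma}

\begin{proof}
Carry out the construction with $|X|=h$. The number of ways to choose $X$, $M$ and the cross edges is $\binom nh\,p\,2^{h(n-h)/2}=\Omega(W/\sqrt n)$. Any one graph arises from at most $n^2$ of these choices, since a single edge $xx'\in M$ determines $Y=(N(x)\cup N(x'))\setminus\{x,x'\}$, and hence everything else.

It now suffices to show that a uniformly random choice gives a maximal graph with probability $1-o(1)$. If $x\in X$ and $y\in Y$ are non-adjacent, then the partner of $x$ in $M$ is a common neighbor. Two vertices of $Y$ lack a common neighbor with probability $2^{-h/2}$, and two non-adjacent vertices of $X$ lack one with probability $(3/4)^{n-h}$. A union bound over the pairs finishes the proof.
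\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix $0<\beta\le1/6$ with $H(\beta)\le10^{-5}$, and let $\cB$ be the family of graphs in $\MTF(n)\setminus\cG(n)$ that have a $\beta$-good partition. For each $G\in\cB$, choose such a partition $X\cup Y$, and apply Lemma~\ref{lem-prod} to $S=G[X]$ and $T=G[Y]$ to obtain a set $Z$. Name the parts so that $S-Z$ is a perfect matching and $T-Z$ has no edges. Writing $j=|Z|$, we have
\begin{equation}\label{eq-def}
\df(S\square T)\ge jn/57,
\end{equation}
and $j\ge1$ because $G\notin\cG(n)$.

Fix $X$ and $j$, and let $z=\bigl||X|-n/2\bigr|$, so that $|X||Y|=n^2/4-z^2$. The graph $G$ is specified in three steps.
\begin{enumerate}
\item[(S1)] Choose $Z$ and the inner neighbors of its vertices. As the partition is $\beta$-good, there are at most $(n2^{H(\beta)n})^j$ ways to do so.
\item[(S2)] Choose the perfect matching $S-Z$. It has at most $h+z+1$ vertices, and each pair of vertices beyond the first $h$ multiplies the number of perfect matchings by less than $n$. So there are at most $p\,n^{(z+1)/2}$ choices.
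\item[(S3)] Choose the cross edges. At this point $S$ and $T$ are known, and we need only consider those that satisfy \eqref{eq-def}. Lemma~\ref{lem-link} with $A=X\times Y$ leaves at most $2^{n^2/8-z^2/2-jn/4000}$ choices, since $57\cdot70<4000$.
\end{enumerate}
As $z\log n-z^2\le(\log n)^2/4$, we have $n^{(z+1)/2}2^{-z^2/2}\le2^{(\log n)^2}$. Summing over the at most $2^n$ sets $X$ and over $j$ gives, for large $n$,
\[
|\cB|\le W\,2^{(\log n)^2}\sum_{j\ge1}\Bigl(n\,2^{(H(\beta)-1/4000)n}\Bigr)^j\le2^{-n/4500}\,W .
\]
Finally, Lemmas~\ref{lem-asymp} and~\ref{lem-lower} yield
\[
|\MTF(n)\setminus\cG(n)|\le2^{(1/8-\ep)n^2}+|\cB|\le2\cdot2^{-n/4500}\,W\le2^{-n/5000}\,|\MTF(n)| .\qedhere
\]
\end{proof}

\end{document}
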